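\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}[1]{z\mathbb{C}[[z]]_{(#1_n)}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Optimal conditions for ultradifferentiable linearization]
{The optimal arithmetical condition for the linearization of
ultradifferentiable germs of diffeomorphisms of $(\C,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Siegel's center problem, small divisors, Brjuno condition,
Gevrey classes}

\begin{abstract}
Given two ultradifferentiable classes of formal power series in one
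variable, we find the necessary and sufficient condition on the rotation
number for every germ of the first class to be linearizable in the second.
This solves a problem of Carletti and Marmi.

For analytic germs their sufficient condition is also necessary, and it is
enough to test the quadratic polynomial. For every larger class of germs it
is not necessary. In particular, for $s>0$, all Gevrey--$s$ germs have a
Gevrey--$s$ linearization if and only if $\log q_{k+1}=O(q_k)$.

These results follow from a two--sided estimate, with a universal constant,
of the growth of the linearizing series up to any finite order.
\end{abstract}

\maketitle

\section{introduction}

Let $\omega$ be irrational, let $\lambda=e^{2\pi i\omega}$, and let
$F(z)=\lambda z+\cdots$ be a formal power series. There is a unique formal
series $H_F(z)=z+\cdots$, the {\it linearization} of $F$, such that
\begin{equation}\label{conj}
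F(H_F(z))=H_F(\lambda z).
\end{equation}
Siegel's center problem for two classes of series $A_1\subset A_2$ asks for
which $\omega$ one has $H_F\in A_2$ for {\it all} $F\in A_1$ with multiplier
$\lambda$. We consider the classes $\cl M$ of series $\sum_{n\ge1}f_nz^n$
such that $\sup_n(|f_n|/M_n)^{1/n}<\infty$. The choice $M_n=1$ gives the
analytic germs, and $M_n=(n!)^s$ gives the Gevrey--$s$ series. Let $q_j$ be
the denominators of the convergents of $\omega$ (Appendix \ref{appcf}), and
put
\[
B_n=\sum_{q_j\le n}\frac{\log q_{j+1}}{q_j},\qquad
B(\omega)=\lim_{n\to\infty}B_n .
\]

When both classes are analytic the answer is the Brjuno condition
$B(\omega)<\infty$. Sufficiency was proved by Brjuno \cite{Brjuno}, after
Siegel \cite{Siegel}. Necessity is due to Yoccoz \cite{Yoccoz}, who also
showed that the smallest radius of convergence of $H_F$, for $F$ univalent in
the unit disk, is $e^{-B(\omega)}$ up to a bounded factor. Buff and Ch\'eritat
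\cite{BC04,BC11} obtained the same estimate for the quadratic polynomial. For
rational $\omega$ they related its first resonant coefficient to a truncated
Brjuno sum \cite{BC06}.

For $A_1=\cl N$ and $A_2=\cl M$, with logarithmically convex weights and
classes stable under derivation, Carletti and Marmi \cite[Theorem 2.3]{CM}
proved that
\begin{equation}\label{CMcond}
\limsup_{n\to\infty}\Big(B_n-\frac1n\log\frac{M_n}{N_n}\Big)<+\infty
\end{equation}
is sufficient. For $A_1=A_2$ this is again the Brjuno condition. They asked
whether (\ref{CMcond}) is optimal. For analytic germs they proved necessity
for a modified series, in which the small divisors are replaced by their
moduli. They also showed that in the intersection of the Gevrey classes of
order $>s$ the condition of the linear problem suffices. Sufficient
conditions of the type (\ref{CMcond}) were later obtained in several
variables \cite{Carletti,Stolovitch,Poschel}, and Gaiv\~ao and Morgadinho
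\cite{GM} have recently given a KAM proof in the case $A_1=A_2$. To our
knowledge the question of optimality has remained open.

We prove (Theorem \ref{main}) that the necessary and sufficient condition is
\begin{equation}\label{cond}
\sup_{1\le d\le n}\bigg(\frac1d\log\frac{N_{d+1}}{|\lambda^d-1|}
+\sum_{d<q_j\le n}\frac{\log q_{j+1}}{q_j}-\frac1n\log M_{n+1}\bigg)<+\infty,
\end{equation}
the supremum being over both $d$ and $n$. We only assume that
$N_{n+1}^{1/n}$ and $M_{n+1}^{1/n}$ are non--decreasing up to a bounded
factor. This covers all the weights of \cite{CM}. The terms with $d=n$ give
the condition for solving the linear equation
$h(\lambda z)-\lambda h(z)=f(z)$. The other terms express that a coefficient
created at order $d$ is amplified only by the later small divisors.

If $A_1$ is the analytic class, (\ref{cond}) reduces to (\ref{CMcond}), which
is therefore optimal. When it fails, the quadratic polynomial is a
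counterexample (Theorem \ref{quadratic}). If $A_1$ is any larger class,
(\ref{CMcond}) is not optimal (Proposition \ref{notopt}). From Gevrey--$s$ to
Gevrey--$t$, with $0<s\le t$, the linear and the non linear problem have the
same condition (Corollary \ref{gevrey}). Bounemoura \cite{Bounemoura}
conjectured such a coincidence for small divisor problems in
non--quasi--analytic classes, and proved it for Gevrey vector fields on the
torus.

Sufficiency is proved by majorant series, with a counting lemma which takes
the degrees of the monomials into account (Appendix \ref{appcount}). The main
difficulty is necessity, where cancellations must be excluded at a prescribed
finite order. This is done in Section \ref{secanalytic}. The argument uses
neither renormalization nor the theorem of Yoccoz, of which it gives a new
proof.

\section{the Siegel center problem}

The letter $C$ denotes positive universal constants, which may change from
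line to line. We write $[z^n]f$ for the coefficient of $z^n$ in $f$, and
$\D_r=\{|z|<r\}$, $\D=\D_1$. Let
\[
F(z)=\lambda z\Big(1+\sum_{m\ge1}a_mz^m\Big),\qquad
H(z)=H_F(z)=z\sum_{n\ge0}c_nz^n .
\]
Then (\ref{conj}) reads
\begin{equation}\label{rec}
c_0=1,\qquad c_n=\frac1{\lambda^n-1}\sum_{d=1}^na_d
\sum_{n_0+\dots+n_d=n-d,\ n_i\ge0}c_{n_0}\cdots c_{n_d}.
\end{equation}
Thus $c_n$ is a polynomial in $a_1,\dots,a_n$. It is homogeneous of weight
$n$ if $a_m$ is given weight $m$, so its degree is at most $n$. As in
\cite{PM}, we will exploit this through Bernstein's inequality: for a
polynomial $f$ of degree at most $n$,
\begin{equation}\label{bernstein}
\max_{|\zeta|\le R}|f(\zeta)|\le R^n\max_{|\zeta|\le1}|f(\zeta)|
\qquad(R\ge1).
\end{equation}

We measure the growth of $H_F$ up to order $n$ by
\[
\rho_n(F)=\max_{1\le m\le n}|c_m|^{1/m}.
\]
Replacing $F(z)$ by $F(tz)/t$ multiplies $\rho_n$ by $|t|$. For
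$1\le d\le n$ set
\[
B_{d,n}=\frac1d\log\frac1{|\lambda^d-1|}
+\sum_{d<q_j\le n}\frac{\log q_{j+1}}{q_j}.
\]
From (\ref{cf2}) one gets
\begin{equation}\label{compare}
B_{d,n}\le B_n\le B_{1,n}+\log2\pi .
\end{equation}

\subsection{The analytic case: a lower bound at every finite order}
\label{secanalytic}

For $d\ge1$ let
\[
\cF_d=\Big\{F\;:\;a_m=0\text{ for }m<d,\quad
\sum_{m\ge d}(m+1)|a_m|\le\tfrac14\Big\}.
\]
These germs satisfy $|F'-\lambda|\le1/4$ in $\D$. Hence
$\frac34|w-\zeta|\le|F(w)-F(\zeta)|\le\frac54|w-\zeta|$ for $w,\zeta\in\D$,
and $F$ is univalent in $\D$.

\begin{theorem}\label{lower}
For all irrational $\omega$ and all $1\le d\le n$,
\[
\log\sup_{F\in\cF_d}\rho_n(F)\ge B_{d,n}-C .
\]
\end{theorem}

Fix $d$. We will not estimate the $c_n$ directly, but the quantities
\[
b_{n,m}=[z^{n+1}]\frac{H^{m+1}}{H'}\quad(m\ge0),\qquad
Y_n=\sup_{F\in\cF_d}\ \max_{1\le m\le n}|b_{n,m}|,
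\]
which govern the first variation of $H$. Note that $b_{n,n}=1$ and
$b_{n,m}=0$ for $m>n$, and that $1\le Y_n<\infty$. Lemma \ref{variation}
shows that a bound on $H$ up to order $q_j$ gives a bound on $Y_{q_j}$ which
is better by a factor $q_{j+1}$. Lemmas \ref{domains} and \ref{control} show
that a bound on $Y_n$ gives a bound on $H$ at orders much smaller than $n$.
Alternating these two steps produces the Brjuno sum.

The seminorms $\|f\|_{q,r}=\sum_{m=0}^q|[z^m]f|\,r^m$ are submultiplicative.
We will consider bounds of the form
\begin{equation}\label{ctrl}
\|H_F/z\|_{q,r}\le L,\qquad\|1/H_F'\|_{q,r}\le L .
\end{equation}
If $\rho_q(F)\le R$ and $r=1/(4R)$, then $\|H/z\|_{q,r}\le4/3$ and
$\|H'-1\|_{q,r}\le7/9$. Therefore
\begin{equation}\label{crude}
\rho_q(F)\le R\quad\text{implies (\ref{ctrl}) with }r=1/(4R),\ L=5 .
\end{equation}

\begin{lemma}\label{variation}
Let $q=q_j>d$. If (\ref{ctrl}) holds for all $F\in\cF_d$, with the same $r$
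and $L$, then
\[
q_{j+1}Y_q\le Cq^3L^2r^{-q}.
\]
\end{lemma}

\begin{proof}
Let $F\in\cF_d$ and suppose first that $d\le m\le q$. Let $\dot F$ be the
Taylor polynomial of degree $q+1$ of $z^{m+1}F'$. Let
$\dot H=z\sum\dot c_iz^i$ be the derivative of $H_{F+\tau\dot F}$ at
$\tau=0$, and put $V=\dot H/H'$. Differentiating (\ref{conj}) in $\tau$ and
using $F'(H(z))H'(z)=\lambda H'(\lambda z)$, we find
\[
V(\lambda z)-\lambda V(z)=\lambda H^{m+1}/H'+O(z^{q+2}).
\]
Hence
\begin{equation}\label{bvar}
b_{q,m}=(\lambda^q-1)\sum_{i=1}^q\dot c_i\,[z^{q-i}]\frac1{H'} .
\end{equation}
Give the sequences $(a_s)_{s\ge d}$ the norm $\sum(s+1)|a_s|$. For $i\le q$
the polynomial $c_i$ is bounded by $Lr^{-i}$ on the ball of radius $\frac14$.
By (\ref{bernstein}) it is bounded by $eLr^{-i}$ on the ball of radius
$\frac14(1+\frac1q)$. The direction $\dot F$ has norm at most
$\frac54(q+1)$, so Cauchy's estimate gives $|\dot c_i|\le Cq^2Lr^{-i}$. By
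(\ref{bvar}) and (\ref{cf2}),
\[
|b_{q,m}|\le Cq^2L^2r^{-q}/q_{j+1}\qquad(d\le m\le q).
\]

Now let $1\le m<d$. The linear form $\ell(X)=[z^{q+1}]\,(X\circ H)/H'$
satisfies $\ell(z^{s+1})=b_{q,s}$ and, by (\ref{conj}),
$\ell((X\circ F)/F')=\lambda^q\ell(X)$. Take $X=z^{m+1}$. We have
$F^{m+1}/F'=\lambda^mz^{m+1}(1+O(z^d))$, and the moduli of the coefficients
of this series add up to at most $\frac43(1+\frac1{4(d+1)})^d<2$. Thus
\[
|\lambda^q-\lambda^m|\,|b_{q,m}|\le2\max_{d\le s\le q}|b_{q,s}| .
\]
Since $|\lambda^{q-m}-1|>2/q$ by (\ref{cf2}), the lemma follows.
\end{proof}

Let $\psi=H^{-1}$. For $n\ge1$ consider the formal Laurent series
\[
\Theta_n(w)=\frac{w^2\psi'(w)^2}{\psi(w)^{n+2}} .
\]
The substitution $z=\psi(w)$ in the residue which defines $b_{n,m}$ gives
$b_{n,m}=[w^{-m}]\Theta_n$. So the polar part of $\Theta_n$ is the rational
function
\[
\Phi_n(w)=\sum_{m=1}^nb_{n,m}w^{-m}.
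\]
From $\psi\circ F=\lambda\psi$ we get
\begin{equation}\label{invariance}
J\cdot(\Theta_n\circ F)=\lambda^{-n}\Theta_n,\qquad\text{where }
J(w)=\big(wF'(w)/F(w)\big)^2 .
\end{equation}
The series $\Theta_n$ may diverge, but its polar part retains enough of this
invariance.

\begin{lemma}\label{domains}
Let $F\in\cF_d$, $n\ge1$ and $T=C_1n^2Y_n$, where $C_1$ is a large universal
constant. There are simply connected domains
$\D\supset\Omega_0\supset\Omega_1\supset\cdots$, all containing $0$, such
that $F(\Omega_{i+1})\subset\Omega_i$ and such that the conformal radius
$r_i$ of $\Omega_i$ at $0$ satisfies $r_i\ge(4^iT)^{-1/n}$. They are
invariant under every rotation about $0$ which commutes with $F$.
\end{lemma}

\begin{proof}
In $\D$ we have $1/3\le|J|\le3$. Consider the kernel, of Grunsky type,
\[
W(w,\zeta)=\frac{J(w)F'(\zeta)}{J(\zeta)\,(F(w)-F(\zeta))}-\frac1{w-\zeta}.
\]
The function $(w-\zeta)W$ is holomorphic and bounded by $C$ in $\D^2$, and it
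vanishes on the diagonal. So $W$ is holomorphic, and the maximum principle in
$w$ gives $|W|\le C/(1-|\zeta|)$. By Cauchy's estimate,
$|[\zeta^{m-1}]W(w,\zeta)|\le Cm$.

For $x\ne0$ one has $\Phi_n(x)=\Res_{\xi=0}\Theta_n(\xi)/(x-\xi)$, as a
formal residue. Use this once with $x=w$, and once with $x=F(w)$ and the
substitution $\xi=F(\zeta)$. By (\ref{invariance}), for $0<|w|<1$,
\[
J(w)\Phi_n(F(w))-\lambda^{-n}\Phi_n(w)
=\lambda^{-n}\sum_{m=1}^nb_{n,m}[\zeta^{m-1}]W(w,\zeta).
\]
If $C_1$ is large, the right hand side has modulus at most $T/4$. Therefore
\begin{equation}\label{quarter}
|\Phi_n(F(w))|\ge\tfrac14|\Phi_n(w)|\qquad
\text{if }0<|w|<1\text{ and }|\Phi_n(w)|\ge T .
\end{equation}

Let $U_i=\{0\}\cup\{w\ne0:|\Phi_n(w)|>4^iT\}$. This open set lies in $\D$,
because $|\Phi_n|\le nY_n<T$ outside $\D$. It is connected, since by the
maximum principle each component contains the pole. By (\ref{quarter}),
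$F(U_{i+1})\subset U_i$. Let $\Omega_i$ be $U_i$ with its holes filled, that
is, the union of the interiors of the Jordan curves contained in $U_i$. It is
a simply connected domain and $U_i\subset\Omega_i\subset\D$. The univalent
map $F$ sends the interior of a Jordan curve onto the interior of its image,
so $F(\Omega_{i+1})\subset\Omega_i$.

Let $\varphi_i:\D_{r_i}\to\Omega_i$ be the conformal map with
$\varphi_i(z)=z+O(z^2)$. The function $z^n\Phi_n(\varphi_i(z))$ is
holomorphic in $\D_{r_i}$ and equals $1$ at $0$. Since $|\Phi_n|\le4^iT$ on
$\partial\Omega_i$, the maximum principle gives $1\le r_i^n4^iT$.

Finally, a rotation which commutes with $F$ commutes with $H$, by uniqueness.
It then preserves $|\Phi_n|$, and hence each $\Omega_i$.
\end{proof}

We need three classical estimates. If $\varphi(z)=z+\cdots$ is univalent in
$\D_\alpha$, then
\begin{equation}\label{koebe}
|[z^m](\varphi/z)|\,\alpha^m\le m+1,\qquad
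|[z^m](1/\varphi')|\,\alpha^m\le8e(m+1).
\end{equation}
The first is de Branges' theorem \cite{dB}. The second follows from Cauchy's
estimate and Koebe's bound $|\varphi'(z)|\ge(1-|z|/\alpha)/8$ \cite{Duren}.
If moreover $\varphi(\D_\alpha)\subset\D_\beta$, then
\begin{equation}\label{pick}
|[z^m](\varphi/z)|\,\alpha^m\le2(m+1)(1-\alpha/\beta)\qquad(m\ge1).
\end{equation}
For $\alpha/\beta\le1/2$ this follows from (\ref{koebe}). Otherwise apply to
$u(z)=\varphi(\alpha z)/(\beta z)$ Wiener's inequality $|u_m|\le1-|u_0|^2$,
which holds for every holomorphic $u=\sum u_mz^m$ with $|u|\le1$ in $\D$.

\begin{lemma}\label{control}
Let $q\ge1$, $n\ge24q^6$ and $|\lambda^q-1|\ge1/n$. There is $r>0$,
independent of $F$, such that $r^{-q}\le CY_n^{q/n}$ and such that
$F\in\cF_d$ satisfies (\ref{ctrl}) with $L=Cq^6$ in each of the following
cases:
\begin{enumerate}
\item $q=q_j$ for some $j$;
\item $F$ commutes with $z\mapsto e^{2\pi i/q}z$.
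\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{domains} and of its proof. Let
$h=\lceil n/q\rceil$ and $r=(4^hT)^{-1/n}$. Then
$r^{-q}\le16(C_1n^2)^{q/n}Y_n^{q/n}\le CY_n^{q/n}$, because $q\le n^{1/6}$.
Since $0<r/r_0\le\dots\le r/r_h\le1$, there is $i<h$ with
\[
\frac r{r_{i+1}}\Big(1-\frac{r_{i+1}}{r_i}\Big)
=\frac r{r_{i+1}}-\frac r{r_i}\le\frac qn .
\]
Put $\varphi=\varphi_{i+1}$. The two maps
\[
G=\varphi_i^{-1}\circ F\circ\varphi=\lambda z\Big(1+\sum_{m\ge1}g_mz^m\Big),
\qquad
I=\varphi_i^{-1}\circ\varphi=z\Big(1+\sum_{m\ge1}\iota_mz^m\Big)
\]
send $\D_{r_{i+1}}$ univalently into $\D_{r_i}$. By (\ref{pick}), and since
$r\le r_{i+1}$,
\[
|g_m|r^m\le4q^2/n,\qquad|\iota_m|r^m\le4q^2/n\qquad(1\le m\le q).
\]
The formal series $K=\varphi^{-1}\circ H=z(1+\sum_{m\ge1}\kappa_mz^m)$
satisfies $G(K(z))=I(K(\lambda z))$, that is,
\[
(\lambda^m-1)\kappa_m=\sum_{s=1}^m(g_s-\lambda^m\iota_s)\,
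[z^{m-s}](K/z)^{s+1}.
\]
Suppose that $m\le q$ and that $|\kappa_s|r^s\le1/(2q^2)$ for $1\le s<m$. As
$(1+\frac1{2q})^{q+1}\le3$, we obtain
\begin{equation}\label{kappa}
|\lambda^m-1|\,|\kappa_m|r^m\le24q^3/n .
\end{equation}
In case (1), for $m<q$ we have $|\lambda^m-1|>2/q$, so
$|\kappa_m|r^m\le12q^4/n\le1/(2q^2)$. By induction this holds for all $m<q$.
In case (2), $\varphi$ and $H$ commute with the rotation, hence so does $K$,
and $\kappa_m=0$ for $1\le m<q$. In both cases (\ref{kappa}) applies to $m=q$
and gives $|\kappa_q|r^q\le24q^3$.

Write $\|\cdot\|$ for $\|\cdot\|_{q,r}$, and let $K_0$ be the Taylor
polynomial of $K$ of degree $q$. Then $\|K_0/z-1\|\le1/(2q)$ and
$\|K_0'-1\|\le1/2$. Modulo $z^{q+1}$ we have
$1/K'=1/K_0'-(q+1)\kappa_qz^q$, and $f\circ K=f\circ K_0$ for every power
series $f$. Hence
\[
\|K/z\|\le Cq^3,\qquad\|1/K'\|\le Cq^4,\qquad\|f\circ K\|\le2\|f\| .
\]
By (\ref{koebe}), $\|\varphi/z\|$ and $\|1/\varphi'\|$ are at most $Cq^2$. We
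conclude with the identities $H/z=((\varphi/z)\circ K)\cdot(K/z)$ and
$1/H'=((1/\varphi')\circ K)/K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $k=k(d)$ and $l=k(n)$, in the notation of Appendix \ref{appcf}. The germ
$F_0(z)=\lambda z(1+z^d/(4d+4))$ belongs to $\cF_d$, and
\begin{equation}\label{monomial}
|c_d(F_0)|=\frac1{(4d+4)|\lambda^d-1|}.
\end{equation}
This settles the case $k=l$, so assume $k<l$. Let $j_1<\dots<j_s=l$ be the
list formed by $l$ and by the indices $k<j<l$ for which
$q_{j+1}\ge24q_j^6$. Put $y_j=q_j^{-1}\log Y_{q_j}\ge0$. We first claim that
\begin{equation}\label{first}
y_{j_1}\ge\frac1d\log\frac1{|\lambda^d-1|}-C .
\end{equation}
Recall that $|\lambda^d-1|>2/q_{k+1}$. If $q_{k+1}<24d^6$, the claim follows
from $y_{j_1}\ge0$. Otherwise case (2) of Lemma \ref{control} applies to
$F_0$, with $(d,q_{j_1})$ in place of $(q,n)$. It gives
$|c_d(F_0)|\le Cd^6e^{dy_{j_1}}$, and the claim follows from
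(\ref{monomial}).

Next let $j=j_i$ and $j'=j_{i+1}$, with $i<s$. Then
$q_{j'}\ge q_{j+1}\ge24q_j^6$ and $|\lambda^{q_j}-1|>2/q_{j'}$. So case (1)
of Lemma \ref{control} applies to every $F\in\cF_d$, with $(q_j,q_{j'})$ in
place of $(q,n)$. Lemma \ref{variation} then gives
$q_{j+1}Y_{q_j}\le Cq_j^{15}e^{q_jy_{j'}}$, whence
\begin{equation}\label{step}
y_{j'}\ge y_j+\frac{\log q_{j+1}}{q_j}-C\,\frac{\log2q_j}{q_j}.
\end{equation}

Finally let $R=\sup_{\cF_d}\rho_n$. By (\ref{crude}) and Lemma
\ref{variation} with $q=q_l$,
\begin{equation}\label{last}
\log R\ge y_l+\frac{\log q_{l+1}}{q_l}-C .
\end{equation}
Add (\ref{first}), the inequalities (\ref{step}), and (\ref{last}). By
(\ref{cf3}) the errors in (\ref{step}) have sum at most $C$. The same is true
of the terms of $B_{d,n}$ which were left out of the list, since for them
$q_{j+1}<24q_j^6$.
\end{proof}

\subsection{The ultradifferentiable case}

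\begin{definition}
A sequence $(M_n)_{n\ge1}$ of positive numbers is {\rm admissible} if there
is a non--decreasing sequence $\mu$ such that
$\frac1n\log M_{n+1}-\mu(n)$ is bounded. We call $\mu$ a {\rm rate} of
$(M_n)$.
\end{definition}

A logarithmically convex sequence is admissible, with
$\mu(n)=\frac1n\log(M_{n+1}/M_1)$. In \cite{CM} it is also assumed that
$(M_{n+1}/M_n)^{1/n}$ is bounded, and then $\mu(n)=\frac1n\log M_n+O(1)$. The
analytic class has rate $0$ and the Gevrey--$s$ class has rate $s\log n$.
Among the usual Denjoy--Carleman weights, admissibility is the property which
characterizes closure under composition \cite{Poschel}; we will not need this
fact. Since $\mu$ is non--decreasing,
\begin{equation}\label{member}
H_F\in\cl M\iff\sup_n\big(\log\rho_n(F)-\mu(n)\big)<+\infty .
\end{equation}

For a non--decreasing real sequence $\nu$, let $\mathcal B_\nu$ be the set of
all $F$ such that $|a_m|\le e^{m\nu(m)}$ for every $m$, and let
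\[
\Gamma_\nu(n)=\max_{1\le d\le n}\big(\nu(d)+B_{d,n}\big).
\]
The sequence $\Gamma_\nu$ is non--decreasing.

\begin{theorem}\label{main}
Let $\omega$ be irrational.
\begin{enumerate}
\item For every non--decreasing sequence $\nu$ and every $n\ge1$,
\[
\Big|\log\sup_{F\in\mathcal B_\nu}\rho_n(F)-\Gamma_\nu(n)\Big|\le C,
\]
where $C$ does not depend on $\omega$, $\nu$ or $n$.
\item Let $(N_n)$ and $(M_n)$ be admissible, with rates $\nu$ and $\mu$. Then
$H_F\in\cl M$ for every $F\in\cl N$ with multiplier $\lambda$ if and only if
(\ref{cond}) holds, that is, if and only if
\begin{equation}\label{cond2}
\sup_n\big(\Gamma_\nu(n)-\mu(n)\big)<+\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $d\le n$, $G\in\cF_d$ and $t=e^{\nu(d)}$. The coefficients of
$F(z)=G(tz)/t$ satisfy $a_m=0$ for $m<d$ and $|a_m|\le t^m\le e^{m\nu(m)}$
for $m\ge d$. So $F\in\mathcal B_\nu$, and $\rho_n(F)=t\rho_n(G)$. The lower
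bound thus follows from Theorem \ref{lower}.

For the upper bound, iterate (\ref{rec}). This writes $c_n$ as a sum of terms
\[
\prod_v\frac{a_{d_v}}{\lambda^{n_v}-1}.
\]
Here $v$ runs over the vertices of a rooted tree, the weights $d_v\ge1$ add
up to $n$, and $n_v$ is the total weight of $v$ and its descendants. The
number of terms is $[z^{n+1}]\sigma$, where $\sigma=z+\cdots$ is the analytic
solution of $\sigma=z+\sigma^2/(1-\sigma)$, so it is at most $C^n$. If
$F\in\mathcal B_\nu$, Lemma \ref{counting} bounds each term by
$e^{n(\Gamma_\nu(n)+C)}$. This holds for all $n$ and $\Gamma_\nu$ is
non--decreasing, so $\log\rho_n(F)\le\Gamma_\nu(n)+C$.

(2) Every $F\in\cl N$ can be rescaled so as to belong to $\mathcal B_\nu$.
Sufficiency then follows from (1) and (\ref{member}).

Conversely, assume that all the linearizations belong to $\cl M$. Let $E$ be
the Banach space of sequences $a=(a_m)$ with finite norm
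$\|a\|_E=\sup_m|a_m|e^{-m\nu(m)}$. It is covered by the closed sets
\[
E_R=\{a\;:\;|c_n(a)|\le R^ne^{n\mu(n)}\text{ for all }n\ge1\},
\qquad R=1,2,\dots
\]
By Baire's theorem some $E_R$ contains a closed ball, of center $a^0$ and
radius $\delta\le1$. For $\|a\|_E\le1$, apply (\ref{bernstein}) to
$\zeta\mapsto c_n(a^0+\zeta(a-a^0))$. This gives
\[
|c_n(a)|\le\big(R(1+\|a^0\|_E)/\delta\big)^ne^{n\mu(n)} .
\]
Hence $\log\sup_{\mathcal B_\nu}\rho_n-\mu(n)$ is bounded above, and (1)
yields (\ref{cond2}).
\end{proof}

The proof also shows that, when (\ref{cond2}) fails, $H_F\notin\cl M$ for a
residual set of germs in $E$. By (\ref{compare}),
$\Gamma_\nu(n)\le\nu(n)+B_n$, so Theorem \ref{main} contains
\cite[Theorem 2.3]{CM}. For $\nu=0$ we have $\Gamma_\nu(n)=B_n+O(1)$, so
(\ref{CMcond}) is optimal for analytic germs. We now show that this is the
only such case. In terms of rates, (\ref{CMcond}) says that
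$B_n-\mu(n)+\nu(n)$ is bounded above.

\begin{proposition}\label{notopt}
Let $\nu\le\mu$ be non--decreasing, with $\nu$ unbounded. There exists
$\omega$ which satisfies (\ref{cond2}) and for which
$\sup_n(B_n-\mu(n)+\nu(n))=+\infty$. In particular the analytic class is the
only admissible class in which the Brjuno condition is necessary for all
germs to be linearizable within the class.
\end{proposition}

\begin{proof}
Adding $1$ to $\mu$, we may assume $\delta:=\mu-\nu\ge1$. Let
$\Lambda(q)=\min_{n\ge q}n\delta(n)\ge q$. We choose the partial quotients of
$\omega$ inductively. We take $q_{j+1}=q_j+q_{j-1}$, except at indices
$l_1<l_2<\cdots$. At these, writing $Q_i=q_{l_i}$, we take the partial
quotient $\lceil e^{\Lambda(Q_i)}/Q_i\rceil$, so that
\[
\Lambda(Q_i)\le\log q_{l_i+1}\le\Lambda(Q_i)+\log3 .
\]
We choose $l_{i+1}$ so large that $\nu(Q_{i+1})\ge\mu(q_{l_i+1})$.

Let $\gamma(d)=\nu(d)+d^{-1}\log q_{k(d)+1}$. By (\ref{cf2}) and (\ref{cf3}),
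\begin{equation}\label{sparse}
\nu(d)+B_{d,n}\le\gamma(d)+\sum_{d<Q_i\le n}\delta(Q_i)+C .
\end{equation}
If $k(d)$ is one of the $l_i$ then $\gamma(d)\le\mu(d)+C$, and otherwise
$\gamma(d)\le\nu(d)+C$. So (\ref{sparse}) is at most $\mu(n)+C$ when the sum
is empty. In both cases we also have $\gamma(d)\le\nu(Q_i)+C$ whenever
$Q_i>d$. Since $\nu(Q_i)+\delta(Q_i)=\mu(Q_i)\le\nu(Q_{i+1})$, a non--empty
sum telescopes, and (\ref{sparse}) is again at most $\mu(n)+C$. Thus
(\ref{cond2}) holds.

Let $n_i\ge Q_i$ realize the minimum $\Lambda(Q_i)$. Each of
$l_1,\dots,l_{i-1}$ contributes at least $1$ to $B_{n_i}$, and $l_i$
contributes at least $\delta(n_i)$. Hence $B_{n_i}-\delta(n_i)\ge i-1$.
\end{proof}

\subsection{Gevrey classes: the linear condition is necessary and sufficient}

\begin{corollary}\label{gevrey}
Let $0<s\le t$. Every Gevrey--$s$ germ with multiplier $\lambda$ has a
Gevrey--$t$ linearization if and only if
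\begin{equation}\label{gevcond}
\sup_k\Big(\frac{\log q_{k+1}}{q_k}-(t-s)\log q_k\Big)<+\infty .
\end{equation}
For $s=t$ this means $\log q_{k+1}=O(q_k)$.
\end{corollary}

\begin{proof}
Take $\nu(n)=s\log n$ and $\mu(n)=t\log n$. The terms $d=n=q_k$ in
(\ref{cond2}) give (\ref{gevcond}).

Conversely, assume (\ref{gevcond}), and let $d\le n$, $k=k(d)$, $l=k(n)$. If
$k=l$, then $B_{d,n}\le q_l^{-1}\log q_{l+1}$, so
$s\log d+B_{d,n}\le t\log n+O(1)$. If $k<l$, denote the numbers
$d,q_{k+1},\dots,q_l$ by $x_0<\dots<x_h$. Then
\[
B_{d,n}\le\sum_{i<h}\frac{\log x_{i+1}}{x_i}+\frac{\log q_{l+1}}{q_l}.
\]
The terms with $x_i<1/s$ have a sum bounded in terms of $s$ and $\omega$.
Each of the others is at most $s\log(x_{i+1}/x_i)+x_i^{-1}\log x_i$. By
(\ref{cf3}) and (\ref{gevcond}),
\[
s\log d+B_{d,n}\le s\log q_l+(t-s)\log q_l+O(1)\le t\log n+O(1).\qedhere
\]
\end{proof}

The hypothesis $s>0$ is needed. If $\log q_{k+1}=tq_k\log q_k+O(1)$ with
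$t>0$, then (\ref{gevcond}) holds with $s=0$, but
$B_{q_k}-t\log q_k\to\infty$. So some analytic germs have no Gevrey--$t$
linearization.

\subsection{Divergence of the linearization of the quadratic polynomial}

For analytic germs, the counterexample given by Baire's theorem can be
replaced by $P(z)=\lambda z(1+z)$. Let $S_\lambda$ be the set of germs with
multiplier $\lambda$ which are univalent in $\D$.

\begin{theorem}\label{quadratic}
For all irrational $\omega$, all $n\ge1$ and all $F\in S_\lambda$,
\[
\rho_n(F)\le C\rho_n(P)\qquad\text{and}\qquad|\log\rho_n(P)-B_n|\le C .
\]
Consequently, if $(M_n)$ is admissible with rate $\mu$, then $H_P\in\cl M$ if
and only if $\sup_n(B_n-\mu(n))<+\infty$.
\end{theorem}

For $\mu=0$ the last assertion is the theorem of Brjuno and Yoccoz. As in
\cite{Yoccoz,BC11}, following an idea of Il'yashenko, we consider the family
$F_t(z)=F(z)+\lambda tz^2$. In place of quasiconformal straightening we use
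the non--vanishing of the coefficients
\[
b_n(F):=b_{n,0}=[z^n]\frac{H_F}{zH_F'}=[w^0]\Theta_n .
\]
The proof adapts Epstein's argument \cite{Epstein} on the push--forward of
quadratic differentials with an invariant polar part.

\begin{lemma}\label{nonzero}
There is a universal $t_0$ such that $b_n(F_t)\ne0$ for all $F\in S_\lambda$,
$n\ge1$ and $|t|\ge t_0$.
\end{lemma}

\begin{proof}
Let $G(z)=tF_t(z/t)$, so that $b_n(G)=t^{-n}b_n(F_t)$. By (\ref{koebe}),
$G-P\to0$ on compact sets as $t\to\infty$, uniformly in $F$ and $\lambda$.
Fix $R\ge200$ and restrict $G$ to $\D_{2\sqrt R}$. By Rouch\'e's theorem and
comparison with $P$, the following hold for $|t|\ge t_0(R)$:
\begin{itemize}
\item every $w\in\D_{2R}$ has two preimages, counted with multiplicity;
\item there is one critical point, and its value $v$ satisfies
$1/8\le|v|\le1$;
\item $G^{-1}(\D_8)\subset\D_4$;
\item if $|G(z)|=R$, then $|z|\ge\sqrt R/2$ and $|G'(z)|\ge\sqrt R/2$.
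\end{itemize}

Suppose $b_n(G)=0$. With $\Theta_n$ and $\Phi_n$ associated to $G$, let
$Q=\Phi_n/w^2$ and
\[
G_*Q(w)=\sum_{G(z)=w}\frac{Q(z)}{G'(z)^2},\qquad\Delta=G_*Q-\lambda^nQ .
\]
Our assumption means that $Q-\Theta_n/w^2=O(1/w)$. By (\ref{invariance}), the
branch $g$ of $G^{-1}$ which fixes $0$ then satisfies
$(Q\circ g)(g')^2=\lambda^nQ+O(1/w)$. Also $G_*Q$ has at most a simple pole
at $v$. Hence $w(w-v)\Delta(w)$ is holomorphic in $\D_{2R}$.

All integrals below are with respect to area. Let
$A=\int_{\D_8\setminus\D_4}|Q|$, which is positive since $b_{n,n}=1$. The
mean value inequality gives $|Q|\le A$ on $|w|=6$. As $Q=O(w^{-3})$ at
infinity, $|Q(w)|\le216A|w|^{-3}$ for $|w|\ge6$. Thus
$|\Delta|\le CAR^{-5/2}$ on $|w|=R$. By the maximum principle
$|w(w-v)\Delta|\le CAR^{-1/2}$ in $\D_R$, and so
\begin{equation}\label{small}
\int_{\D_8}|\Delta|\le CAR^{-1/2}.
\end{equation}

On the other hand, let $V_\varepsilon$ be the image of $\D_\varepsilon$ under
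the Taylor polynomial of $H_G$ of degree $n+2$. As $\varepsilon\to0$, the set
$G(V_\varepsilon)\setminus V_\varepsilon$ has area $O(\varepsilon^{n+4})$,
and on it $|Q|=O(\varepsilon^{-n-2})$. By a change of variables,
\[
\int_{\D_8\setminus G(V_\varepsilon)}|G_*Q|
\le\int_{\D_4\setminus V_\varepsilon}|Q|
\le\int_{\D_8\setminus G(V_\varepsilon)}|Q|-A+O(\varepsilon^2).
\]
Since $|\Delta|\ge|Q|-|G_*Q|$, we get $A\le\int_{\D_8}|\Delta|$. This
contradicts (\ref{small}) if $R$ is a large enough universal constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Like $c_m$, the coefficient $b_m$ is a polynomial of weight $m$ in
$a_1,\dots,a_m$. So $b_m(F_t)$ is a polynomial in $t$ of degree at most $m$,
and the coefficient of $t^m$ is $b_m(P)$. This coefficient is not zero, by
Lemma \ref{nonzero} applied to $F(z)=\lambda z$. By the same lemma all the
roots lie in $\D_{t_0}$. Evaluating at $t=0$ gives
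\[
|b_m(F)|\le t_0^m|b_m(P)| .
\]
By (\ref{crude}), $|b_m(P)|\le25(4\rho_n(P))^m$ for $m\le n$. Thus
$|b_m(F)|\le R^m$ for $1\le m\le n$, where $R=100t_0\rho_n(P)$. The identity
$H/z=H'\sum_{m\ge0}b_mz^m$ reads
\[
-mc_m=\sum_{i=0}^{m-1}(i+1)c_ib_{m-i}.
\]
By induction $|c_m(F)|\le(2R)^m$ for $m\le n$, which is the first inequality.

Since $\cF_1\subset S_\lambda$, Theorem \ref{lower} and (\ref{compare}) now
give $\log\rho_n(P)\ge B_n-C$. The opposite bound is Theorem \ref{main}(1)
with $\nu=0$. The last assertion follows from (\ref{member}).
\end{proof}

\appendix

\section{continued fractions}\label{appcf}

Let $p_j/q_j$, $j\ge0$, be the convergents of $\omega$, so that
$1=q_0\le q_1<q_2<\cdots$. For $n\ge1$ define $k(n)$ by
$q_{k(n)}\le n<q_{k(n)+1}$. Let $\|x\|_{\mathbb Z}$ be the distance from $x$
to $\mathbb Z$. We use the following standard facts \cite{HW}, the second of
which comes from the law of best approximation:
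\begin{equation}\label{cf1}
|q_j\omega-p_j|<\frac1{q_{j+1}},\qquad
\|m\omega\|_{\mathbb Z}>\frac1{2q_j}\quad\text{for }0<m<q_j .
\end{equation}
Since
$4\|m\omega\|_{\mathbb Z}\le|\lambda^m-1|\le2\pi\|m\omega\|_{\mathbb Z}$,
they imply
\begin{equation}\label{cf2}
|\lambda^{q_j}-1|<\frac{2\pi}{q_{j+1}},\qquad
|\lambda^m-1|>\frac2{q_j}\quad\text{for }0<m<q_j .
\end{equation}
Finally $q_{j+2}\ge2q_j$, and therefore
\begin{equation}\label{cf3}
\sum_{j\ge0}\frac{\log2q_j}{q_j}\le C .
\end{equation}

\section{a counting lemma}\label{appcount}

The next lemma plays the role which Davie's lemma \cite{Davie} has in
\cite{CM}. It rests on Siegel's observation \cite{Siegel} that a difference
of almost resonant integers is almost resonant. The additional point is that
a vertex of weight $d$ is not charged for the scales below $d$.

\begin{lemma}\label{counting}
Consider a rooted tree whose vertices carry integer weights $d_v\ge1$ with
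sum $n$. Let $n_v$ be the total weight of $v$ and its descendants. For every
non--decreasing $\nu$,
\[
\sum_v\Big(d_v\nu(d_v)+\log\frac1{|\lambda^{n_v}-1|}\Big)
\le n\big(\Gamma_\nu(n)+C\big).
\]
\end{lemma}

\begin{proof}
Let $x(m)=1/(2\|m\omega\|_{\mathbb Z})\ge1$, so that
$2\le x(m)|\lambda^m-1|\le\pi$. Let $l=k(n)$, and let $\cN(t)$ be the number
of vertices with $x(n_v)>t$. There are at most $n$ vertices, and
$x(n_v)<q_{l+1}$ by (\ref{cf1}). Hence
\begin{equation}\label{layers}
\sum_v\log x(n_v)=\int_1^\infty\cN(t)\frac{dt}t
\le n\log4+\sum_{j=0}^l\int_{4q_j}^{4q_{j+1}}\cN(t)\frac{dt}t .
\end{equation}
For $d\le n$ define
\[
\tau_j(d)=\max\Big\{\frac{\log x(w)}w\;:\;d\le w\le n,\
q_j\le w<q_{j+1}\Big\},
\]
with $\tau_j(d)=0$ if there is no such integer $w$.

Fix $j\le l$ and $t\ge4q_j$, and mark the vertices with $x(n_v)>t$. The
{\it cluster} of a marked vertex $v$ is the set of vertices $u$ such that $v$
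is the first marked vertex on the path from $u$ to the root, $u$ included.
Clusters are disjoint. The cluster of $v$ has total weight
$w=n_v-n_{v_1}-\dots-n_{v_s}$, where $v_1,\dots,v_s$ are the marked vertices
whose nearest marked proper ancestor is $v$. Thus
$\|w\omega\|_{\mathbb Z}<(s+1)/(2t)$.

Call the cluster {\it resonant} if $x(w)>q_j$, and let $D(t)$ be the number
of resonant clusters. A non--resonant cluster has $s+1>t/q_j$, and the sum of
$s+1$ over all clusters is at most $2\cN(t)$. So
$\cN(t)-D(t)\le2q_j\cN(t)/t$. As $t\ge4q_j$, this gives
\begin{equation}\label{ND}
\cN(t)\le(1+4q_j/t)\,D(t).
\end{equation}

By (\ref{cf1}) a resonant cluster has weight $w\ge q_j$, so $D(t)\le n/q_j$.
We claim that it also satisfies
\begin{equation}\label{cluster}
\log q_{j+1}\le\log2w+\sum_{u\text{ in the cluster}}d_u\tau_j(d_u).
\end{equation}
This is clear if $2w\ge q_{j+1}$. Otherwise
\[
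|w\omega-wp_j/q_j|<\frac w{q_jq_{j+1}}<\frac1{2q_j}.
\]
Together with $\|w\omega\|_{\mathbb Z}<1/(2q_j)$, this forces $wp_j/q_j$ to
be an integer. So $\|w\omega\|_{\mathbb Z}<w/q_{j+1}$, that is,
$q_{j+1}<2wx(w)$. Every $u$ in the cluster has $d_u\le w$, and hence
$\tau_j(d_u)\ge w^{-1}\log x(w)$. This proves (\ref{cluster}).

The function $w^{-1}\log2w$ is non--increasing on the positive integers.
Summing (\ref{cluster}) over the resonant clusters therefore gives
\[
D(t)\log q_{j+1}\le n\frac{\log2q_j}{q_j}+\sum_vd_v\tau_j(d_v).
\]
With (\ref{ND}) and $D(t)\le n/q_j$ we obtain
\[
\int_{4q_j}^{4q_{j+1}}\cN(t)\frac{dt}t
\le n\frac{1+\log2q_j}{q_j}+\sum_vd_v\tau_j(d_v).
\]

By (\ref{layers}) and (\ref{cf3}), it remains to check that
$\nu(d)+\sum_{j\le l}\tau_j(d)\le\Gamma_\nu(n)+C$ for all $d\le n$. For
$j<k(d)$ we have $\tau_j(d)=0$. For $j>k(d)$ we have
$\tau_j(d)\le q_j^{-1}\log q_{j+1}$, by (\ref{cf1}). Finally
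$\tau_{k(d)}(d)=w^{-1}\log x(w)$ for some $w$ with $d\le w\le n$ and
$k(w)=k(d)$. Since $\nu(d)\le\nu(w)$, the total is at most
$\nu(w)+B_{w,n}+\log\pi$.
\end{proof}

\end{document}
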